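\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The threshold for detecting correlations in an arbitrary class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian vector is observed once, and one must decide whether its coordinates are independent or whether those in some unknown member of a given class of sets have correlation $\rho$. Arias-Castro, Bubeck and Lugosi bounded the risk from below in terms of the overlap $Z$ of two random members of the class. We strengthen their bound and prove a converse that holds for every class and every $\rho$. Up to a universal constant, detection becomes possible when $\rho/\sqrt{1-\rho}$ exceeds the largest $\lambda$ for which some prior satisfies $\E(1+\lambda)^{Z-1}\le2$. On both sides of this threshold we find the best uniform rate at which the risk approaches its limit. When $\rho\to0$, the overlap bound is tight within a factor of $2$, and this factor cannot be reduced. The same factor applies to the detection of a Gaussian mean shift from an arbitrary compact set.
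\end{abstract}

\section{Introduction}

This paper is about detecting a small group of positively correlated coordinates in a single high-dimensional Gaussian vector, when the group is known to belong to a given combinatorial class. The problem was introduced by Arias-Castro, Bubeck and Lugosi \cite{ABL12}, with applications such as finding a textured object in a noisy image. Their main theorem is a lower bound on the risk that is valid for any class. Whether the bound is accurate has so far been decided one class at a time, by designing a suitable test. We show that, once the bound is sharpened, it is accurate for all classes.

\subsection{Setting and notation}

Let $\cC$ be a nonempty class of subsets of $\{1,\dots,n\}$, each with at least two elements. The sets may have different sizes. Fix $\rho\in(0,1)$. The observation $X=(X_1,\dots,X_n)$ is standard normal under the null distribution $\P_0$. Under the alternative, $X$ is centered Gaussian with unit variances, and for some $S\in\cC$,
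\begin{equation}\label{model}
\Cov(X_i,X_j)=\rho\qquad\text{for all distinct } i,j\in S,
\end{equation}
while all other pairs are uncorrelated. We call this law $\P_S$. As in \cite{ABL12}, we use Berman's representation \cite{Berman}: under $\P_S$,
\begin{equation}\label{berman}
X_i=\sqrt\rho\,U+\sqrt{1-\rho}\,U_i,\qquad i\in S,
\end{equation}
with $U$ and the $U_i$ independent standard normal. We also consider the \emph{general model}, in which \eqref{model} is relaxed to
\begin{equation}\label{general}
\Cov(X_i,X_j)\ge\rho\qquad\text{for all distinct } i,j\in S.
\end{equation}

The risk of a test is its type I error plus its largest type II error. We write $R_*$ for the minimax risk in model \eqref{model} and $\bar R_*$ for the minimax risk in model \eqref{general}. For a prior $\pi$ on $\cC$, the Bayes risk $R_\pi$ is the smallest sum of errors in testing $\P_0$ against $\sum_S\pi(S)\P_S$. Thus $R_\pi\le R_*\le\bar R_*$.

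Let $S,S'$ be independent with law $\pi$, and let $Z=|S\cap S'|$. Put
\[
M_\pi(\lambda)=\E(1+\lambda)^Z,\qquad M(\lambda)=\min_\pi M_\pi(\lambda),\qquad\lambda\ge0.
\]
The function $M_\pi$ is a convex polynomial with $M_\pi(0)=1$, and $\P\{Z\ge2\}\ge1/|\cC|$. Hence the equation
\begin{equation}\label{root}
M_\pi(\lambda)=2(1+\lambda)
\end{equation}
has a unique positive root $\lambda_\pi$, and by compactness the maximum
\[
\lambda_*=\max_\pi\lambda_\pi
\]
is attained. Equivalently, $\lambda_*$ is the positive solution of $\min_\pi\E(1+\lambda)^{Z-1}=2$. We compare this combinatorial quantity with
\[
\Lambda(\rho)=\frac{\rho}{\sqrt{1-\rho}}.
\]

Throughout, $\phi$ and $\Phi$ are the standard normal density and distribution function, and $U$ is a standard normal variable. We often use $\phi(0)<0.4$. The letter $C$ denotes universal constants, and $a\asymp b$ means that $a/b$ lies between two positive universal constants.

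\subsection{Relation to previous work}

Theorem 2.1 of \cite{ABL12} states that, for the uniform prior and any $a>0$,
\begin{equation}\label{old}
R_\pi\ge\P\{|U|\le a\}\Bigl(1-\tfrac12\sqrt{\E e^{\nu_aZ}-1}\Bigr),\qquad
\nu_a=\frac{\rho a^2}{1+\rho}-\frac12\log(1-\rho^2).
\end{equation}
It is proved by conditioning on $U$ in \eqref{berman}. In \cite{ABL15} the same authors treat several independent observations, and refine \eqref{old} by leaving the sign of $U$ random. Both papers give tests that come close to the lower bound for particular classes. For the class of all $k$-sets with $k^2\ll n$, the bounds of \cite{ABL12} differ by a logarithmic factor when $k\gg\log n$, and by more when $k$ is small.

In the \emph{detection-of-means} problem, the coordinates in $S$ are shifted by $\mu$ instead of being correlated. There the second moment method \cite{IS} gives a lower bound in terms of $\E e^{\mu^2Z}$ \cite{maze,combin}, which is shown in \cite{combin} to have the right order in a number of examples. Recently Abdalla, Paouris and Vershynin \cite{APV} considered shifts in a direction from an arbitrary subset of the sphere. They optimized the second moment bound over priors, and proved that it is tight up to a constant under a regularity condition on the set. We know of no earlier converse without such a condition, for means or for correlations.

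Our tests rely on two known tools. One is the optimality condition for a measure of minimal energy, which goes back to Frostman \cite{Frostman}. Such measures are also what makes the second moment method sharp for percolation on trees \cite{Lyons}. The other is reverse hypercontractivity, due to Borell \cite{Borell} in the Gaussian case and to Mossel, Oleszkiewicz and Sen \cite{MOS} for general product measures. The closest use of it that we know is by Nagda and Wein \cite{NW}. Building on \cite{NR}, they apply a noise operator to turn a weak test into a strong one at a slightly larger signal-to-noise ratio. We apply noise to the square of a likelihood ratio, which lets us start from a second moment instead of a test.

\subsection{Contribution and content of the paper}

Our main result is the combination of Theorems \ref{thm:lower} and \ref{thm:upper}.

\begin{quote}
\emph{For every class $\cC$ and every $\rho\in(0,1)$, with $\gamma=\Lambda(\rho)/\lambda_*$,}
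\[
\begin{aligned}
R_*&\ge1-3\,\gamma^{1/2}\log^{1/4}(1/\gamma)&&\text{if }\gamma\le1/2,\\
\bar R_*&\le C\,\gamma^{-1/2}\log^{1/2}\gamma&&\text{if }\gamma\ge2.
\end{aligned}
\]
\end{quote}

So $\lambda_*$ is the detection threshold in both models: the risk tends to $1$ if $\gamma\to0$, and to $0$ if $\gamma\to\infty$. Both rates are best possible, including the logarithms (Proposition \ref{prp:tails}).

Section \ref{sec:lower} proves the lower bound. In effect it replaces $Z$ by $Z-1$ in \eqref{old}, which changes the order of the threshold when $\rho$ is near $1$. We then compute $\lambda_*$ in the main examples of \cite{ABL12}. For $k$-sets this gives the threshold for all $2\le k\le n$.

Section \ref{sec:upper} constructs the tests and extends the result to the Bayes risk under any prior. It then turns to constants. For $\rho\to0$ we prove a converse to \eqref{old} that loses only a factor of $2$ in $\rho$, and we show that this factor is optimal. The same argument removes the regularity condition from the worst-case theorem of \cite{APV}.

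We do not find the best constant when $\rho$ stays away from $0$. The tests are not claimed to be computationally efficient, and the problem with several observations \cite{ABL15} is not treated.

\section{Lower bounds}\label{sec:lower}

We first collect some facts about the overlap. We then prove the general lower bound and evaluate it in examples.

\subsection{Moments of the overlap}

We have $M_\pi(\lambda)=\sum_{d\ge0}b_d\lambda^d$, where
\[
b_d=\E\binom Zd=\sum_{|A|=d}\pi\{S:S\supset A\}^2.
\]
Each $b_d$ is convex in $\pi$. If a group of permutations of the coordinates acts transitively on $\cC$, averaging over the group shows that the uniform prior minimizes every $b_d$. In that case $\lambda_*=\lambda_\pi$ for the uniform prior.

The next lemma reads off the root of \eqref{root} from the coefficients.

\begin{lem}\label{lem:beta}
Let $Z$ be a bounded random variable with values in $\{0,1,2,\dots\}$ and $\P\{Z\ge2\}>0$. Put $b_d=\E\binom Zd$ and
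\[
\beta=\min_{d\ge2}\ \max\bigl\{b_d^{-1/d},\,b_d^{-1/(d-1)}\bigr\}.
\]
Then the positive root of $\E(1+\lambda)^Z=2(1+\lambda)$ lies in $[\beta/5,3\beta]$.
\end{lem}

\begin{proof}
By definition, $b_d\beta^d\le\max(1,\beta)$ for all $d\ge2$, with equality for some $d$. Therefore $\E(1+3\beta)^Z\ge1+9\max(1,\beta)\ge2(1+3\beta)$.

Now let $\lambda=\beta/5$. Then
\[
G:=\sum_{d\ge2}b_d\lambda^d\le\frac{\max(1,\beta)}{20}\le\frac{1+\lambda}4.
\]
Since $(Z-1)_+^2\le2\binom Z2$, we have $\lambda\E Z\le\lambda+\sqrt{2G}$. Hence $\E(1+\lambda)^Z\le1+\lambda+\sqrt{2G}+G<2(1+\lambda)$.
\end{proof}

\subsection{A general lower bound}

We start from \eqref{berman}, as in \cite{ABL12}, but we truncate $U$ instead of fixing it. Let $K_\rho$ be the density of a standard bivariate normal pair with correlation $\rho$, relative to an independent pair. By Mehler's formula,
\[
K_\rho(u,v)=\frac1{\sqrt{1-\rho^2}}\exp\Bigl(\frac{2\rho uv-\rho^2(u^2+v^2)}{2(1-\rho^2)}\Bigr)=\sum_{j\ge0}\rho^jh_j(u)h_j(v),
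\]
where the $h_j$ are the orthonormal Hermite polynomials.

\begin{lem}\label{lem:second}
Let $a>0$ and $p=\P\{|U|\le a\}$. Let $V,V'$ be standard normal variables conditioned to lie in $[-a,a]$, independent of each other and of $Z$. For any prior $\pi$,
\[
R_\pi\ge p\Bigl(1-\tfrac12\sqrt{\E K_\rho(V,V')^Z-1}\Bigr).
\]
\end{lem}

\begin{proof}
Let $\P'$ be the law of $X$ when $S\sim\pi$ and $U$ is conditioned on $|U|\le a$, and let $L=d\P'/d\P_0$. Since $\sum_S\pi(S)\P_S\ge p\,\P'$,
\[
R_\pi\ge p\bigl(1-\tfrac12\E_0|L-1|\bigr)\ge p\Bigl(1-\tfrac12\sqrt{\E_0L^2-1}\Bigr).
\]
Given $S$ and $U=u$, the likelihood ratio is $\prod_{i\in S}K_{\sqrt\rho}(u,X_i)$. Under $\P_0$ each factor has mean $1$, and
\[
\E_0K_{\sqrt\rho}(u,X_i)K_{\sqrt\rho}(v,X_i)=K_\rho(u,v)
\]
by Mehler's formula. Thus $\E_0L^2=\E K_\rho(V,V')^Z$.
\end{proof}

On $[-a,a]^2$ we have $K_\rho\le K_\rho(a,a)=e^{\nu_a}$, so the lemma contains \eqref{old}, for any prior. That estimate is wasteful for $\rho$ near $1$, because $K_\rho(V,V')$ is large only when $V$ and $V'$ are close. Taking this into account gives the following.

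\begin{theorem}\label{thm:lower}
For any class $\cC$ and any prior $\pi$, if $\gamma=\Lambda(\rho)/\lambda_\pi\le1/2$, then
\[
R_\pi\ge1-3\,\gamma^{1/2}\log^{1/4}(1/\gamma).
\]
In particular, the same bound holds for $R_*$ with $\gamma=\Lambda(\rho)/\lambda_*$.
\end{theorem}

\begin{proof}
The bound is negative for $\gamma\in[1/4,1/2]$, so assume $\gamma\le1/4$. We first note that for all $u$,
\begin{equation}\label{diag}
K_\rho(u,u)-1\le2\Lambda(\rho)\,e^{u^2/2}.
\end{equation}
Indeed, $K_\rho(u,u)=(1-\rho^2)^{-1/2}e^{su^2/2}$ with $s=2\rho/(1+\rho)\le1$. By convexity, $e^{su^2/2}\le1+2\rho(e^{u^2/2}-1)$. Together with $1-\sqrt{1-\rho^2}\le2\rho$, this gives \eqref{diag}.

Apply Lemma \ref{lem:second} with $e^{a^2/2}=1/(2\gamma)$, so that $1-p\le e^{-a^2/2}=2\gamma$. Put $\Delta=K_\rho(V,V')-1$. We need three estimates on $\Delta$. First, the kernel $K_\rho-1$ is positive semidefinite, so \eqref{diag} gives
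\[
|\Delta|\le2\Lambda(\rho)e^{a^2/2}=\lambda_\pi.
\]
Second, by Parseval's identity,
\[
p^2\,\E\Delta=\sum_{j\ge1}\rho^j\Bigl(\int_{-a}^ah_j\phi\Bigr)^2\le\rho\,p(1-p)\le2\rho\gamma.
\]
Third, we drop the restriction on $V'$ and use \eqref{diag} with $\rho^2$ in place of $\rho$. Since $\Lambda(\rho^2)\le\rho\Lambda(\rho)$,
\[
p^2\,\E\Delta^2\le\int_{-a}^a\bigl(K_{\rho^2}(u,u)-1\bigr)\phi(u)\,du\le4a\phi(0)\Lambda(\rho^2)\le1.6\,a\rho\Lambda(\rho).
\]

By \eqref{root}, $\sum_{d\ge1}b_d\lambda_\pi^{d-1}=2+1/\lambda_\pi$. Also $\rho(2+1/\lambda_\pi)\le2+\gamma$. Therefore
\begin{align*}
p^2\bigl(\E K_\rho(V,V')^Z-1\bigr)&=p^2\sum_{d\ge1}b_d\,\E\Delta^d
\le2\rho\gamma\,b_1+1.6\,a\rho\Lambda(\rho)\sum_{d\ge2}b_d\lambda_\pi^{d-2}\\
&\le(2+\gamma)(2+1.6a)\gamma.
\end{align*}
For $\gamma\le1/4$ we have $2+1.6a\le4\log^{1/2}(1/\gamma)$. Lemma \ref{lem:second} now yields
\[
R_\pi\ge1-2\gamma-\tfrac32\gamma^{1/2}\log^{1/4}(1/\gamma),
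\]
and $2\gamma\le\gamma^{1/2}\log^{1/4}(1/\gamma)$.
\end{proof}

We now compute $\lambda_*$ for several classes. By Theorem \ref{thm:upper} below, each result gives the detection threshold and not only a lower bound for it.

\subsubsection{Disjoint sets and $k$-intervals}

A $k$-interval is a set $\{i,\dots,i+k-1\}$ modulo $n$.

\begin{cor}\label{cor:disjoint}
If $\cC$ consists of $N$ disjoint sets of size $k$, then $\lambda_*\asymp(1+N)^{1/(k-1)}-1$. If $\cC$ is the class of $k$-intervals and $k\le n/2$, then $\lambda_*\asymp(1+n/k)^{1/(k-1)}-1$.
\end{cor}

\begin{proof}
In both cases the uniform prior is optimal. For disjoint sets, $Z=k$ with probability $1/N$ and $Z=0$ otherwise, so \eqref{root} reads
\begin{equation}\label{disjoint}
(1+\lambda)^k=1+N(1+2\lambda).
\end{equation}
Hence $1+N\le(1+\lambda_*)^{k-1}\le1+2N$, and the claim follows by concavity of $t\mapsto(1+t)^{1/(k-1)}$. This computation is valid for every real $N\ge1$.

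For intervals, $Z=k$ with probability $1/n$, and each of the values $1,\dots,k-1$ has probability $2/n$. Thus $b_d=\frac{2k-d+1}{(d+1)n}\binom kd$. For $2\le d\le k$ this lies between $2^{-d}\binom kd/N$ and $\binom kd/N$, where $N=n/k$. By Lemma \ref{lem:beta}, the root has the same order as that of \eqref{disjoint}.
\end{proof}

\subsubsection{$k$-sets}

\begin{cor}\label{cor:ksets}
If $\cC$ is the class of all sets of size $k$, where $2\le k\le n$, then
\[
\lambda_*\asymp\frac nk\Bigl[\Bigl(2+\frac n{k^2}\Bigr)^{1/(k-1)}-1\Bigr]\asymp
\begin{cases}
n^{k/(k-1)}/k,&k\le\log n,\\
(n/k^2)\log(2+n/k^2),&k\ge\log n.
\end{cases}
\]
\end{cor}

\begin{proof}
Put $y=n/k^2$ and $w=\log(2+y)$. Under the uniform prior, $b_d=\binom kd\prod_{i<d}\frac{k-i}{n-i}$ for $d\le k$. The product lies between $(k/(en))^d$ and $(k/n)^d$, so $b_d^{-1/d}\asymp yd$. With $j=d-1$, it follows that
\[
\max\bigl\{b_d^{-1/d},b_d^{-1/(d-1)}\bigr\}\asymp yd\,\max(1,yd)^{1/j}\asymp y\,je^{w/j}.
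\]
It remains to minimize over $1\le j\le k-1$. The function $j(e^{w/j}-1)$ is decreasing, so $je^{w/j}\ge(k-1)(e^{w/(k-1)}-1)$. This bound is attained up to a constant at $j=\min(k-1,\lceil w\rceil)$. Lemma \ref{lem:beta} gives the first formula. The second follows because $w/(k-1)$ is bounded below when $k\le\log n$ and bounded above when $k\ge\log n$.
\end{proof}

For $k^2\ll n$, Corollary 2.3 of \cite{ABL12} rules out detection when $\Lambda(\rho)\ll n/k^2$. The true threshold is larger by an unbounded factor, and by a power of $n$ when $k$ is bounded. For $k=n^\alpha$ with $0<\alpha<1/2$, we conclude that the goodness-of-fit test of \cite{ABL12} is optimal up to a constant.

\begin{Remark}
For fixed $k$, the threshold is at $1-\rho$ of order $n^{-2k/(k-1)}$. This contradicts the claim, derived from Proposition 3.3 of \cite{ABL12}, that the generalized likelihood ratio test succeeds when $(1-\rho)n^2\log n\to0$. The Chernoff bound in the proof of that proposition leads to $N^{2/(k-1)}$ where $N^{2/k}$ is written. As a check, for $k=2$ the smallest gap between $n$ independent normal variables has order $n^{-2}$, in agreement with the threshold $\sqrt{1-\rho}\asymp n^{-2}$.
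\end{Remark}

\subsubsection{Perfect matchings and spanning trees}

Here the coordinates are indexed by the edges of a graph, and $k\ge2$.

\begin{cor}
For the perfect matchings of $K_{k,k}$ and for the spanning trees of $K_{k+1}$, we have $\lambda_*\asymp1$.
\end{cor}

\begin{proof}
For matchings, the uniform prior is optimal and $b_d=1/d!$ for $d\le k$, so $\beta=2$. For trees, every prior has $\E Z\ge k^2/n\ge4/3$. By Jensen's inequality $M_\pi(\lambda)\ge(1+\lambda)^{4/3}$, and so $\lambda_*\le7$. For the uniform prior, negative association gives $M_\pi(\lambda)\le(1+2\lambda/(k+1))^k\le e^{2\lambda}$; see \cite{combin,ABL12}. Hence $\lambda_*\ge1/2$.
\end{proof}

\section{Some optimal tests}\label{sec:upper}

A large second moment does not by itself make a likelihood ratio a good test statistic, since the second moment may come from rare events. We deal with this in two steps. Minimizing over priors makes the mean of the likelihood ratio large under \emph{every} alternative. Squaring and smoothing then turn a large mean into a large typical value.

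\subsection{A smoothed squared likelihood ratio}

The first step uses the following properties of $M$.

\begin{lem}\label{lem:M}
\textup{(i)} If $\pi$ attains $M(\lambda)$, then for every $S\in\cC$,
\[
Q(S):=\sum_{S'\in\cC}\pi(S')(1+\lambda)^{|S\cap S'|}\ge M(\lambda).
\]
\textup{(ii)} If $1+\lambda=(1+\lambda_*)^t$ with $t\ge1$, then $M(\lambda)\ge2^t$.

\noindent\textup{(iii)} If $\lambda\ge\lambda_*$, then $M(\lambda)\ge\lambda^2/\lambda_*$.
\end{lem}

\begin{proof}
For (i), the derivative of $M_{(1-t)\pi+t\delta_S}(\lambda)$ at $t=0$ equals $2(Q(S)-M(\lambda))$, and it must be nonnegative.

For the other parts, fix any prior $\pi$ and recall that $M_\pi(\lambda_*)\ge2(1+\lambda_*)$. Part (ii) is then Jensen's inequality. For (iii), the function $\omega(\lambda)=\E(1+\lambda)^{(Z-1)_+}-1$ is convex, with $\omega(0)=0$ and $\omega(\lambda_*)\ge1$. Hence $M_\pi(\lambda)\ge(1+\lambda)\omega(\lambda)\ge\lambda^2/\lambda_*$.
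\end{proof}

The second step uses reverse hypercontractivity, in the following form.

\begin{lem}[\cite{Borell,MOS}]\label{lem:rhc}
Let $(X_i,Y_i)$, $1\le i\le n$, be independent pairs of real random variables, and let $g:\R^n\to(0,\infty)$ be measurable. Then
\[
\E\Bigl[\bigl(\E[g(Y)^2\mid X]\bigr)^{-q}\Bigr]\le\bigl(\E g(Y)\bigr)^{-2q}
\]
in each of the following cases.

\textup{(a)} $q=1$, and $Y_i$ equals $X_i$ with probability $1/4$ and is an independent copy of $X_i$ otherwise.

\textup{(b)} $q>0$, and each pair is bivariate normal with correlation in $[0,r]$, where $r^2=1/(2+2q)$.
\end{lem}

\begin{proof}
For $q'<p<1$ and $h>0$, the cited inequalities state that $\|\E[h(Y)\mid X]\|_{q'}\ge\|h(Y)\|_p$, provided that $(1-p)/(1-q')$ is at least the probability of keeping a coordinate \cite{MOS}, or at least the square of the common Gaussian correlation \cite{Borell}. Take $h=g^2$, $p=1/2$ and $q'=-q$.

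In \cite{MOS} the spaces are finite. To pass to $\R$, suppose first that $h$ is bounded away from $0$ and $\infty$, and replace it by its conditional expectations on finer and finer finite partitions of the coordinates. Then remove the bounds by monotone convergence.

In (b), if some correlations are below $r$, realize $X$ as a noisy version of a vector $X'$ whose correlations with $Y$ all equal $r$. By Jensen's inequality, conditioning on $X'$ instead of $X$ can only increase the left-hand side.
\end{proof}

We can now define the test. Fix $\lambda>0$ and a prior $\pi$ that attains $M=M(\lambda)$. Call $\ell:\R\to(0,\infty)$ a \emph{score} if $\E\ell(U)=1$ and $\E\ell(U)^2\le1+\lambda$. Obtain $Y$ from $X$ by keeping each coordinate with probability $1/4$, and otherwise replacing it by a fresh standard normal variable. Put
\[
F_\ell(y)=\sum_{S'\in\cC}\pi(S')\prod_{i\in S'}\ell(y_i),\qquad
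W_\ell(X)=\frac1M\,\E\bigl[F_\ell(Y)^2\mid X\bigr].
\]
Given a family $\cL$ of $J$ scores, the test rejects when $\max_{\ell\in\cL}W_\ell(X)>\sqrt{JM}$.

The next proposition reduces its analysis to a weighted average over the coordinates in $S$. The class plays no further role.

\begin{prp}\label{prp:master}
The test has type I error at most $\sqrt{J/M}$. For each $S\in\cC$ there are weights $w_i\ge0$, $i\in S$, which sum to $1$ and depend only on $S$, $\pi$ and $\lambda$, with the following property. Under any alternative \eqref{general} on $S$, the type II error is at most $\sqrt{J/M}+\P(B)$, where $B$ is the event that no $\ell\in\cL$ satisfies
\begin{equation}\label{good}
\sum_{i\in S}w_i\log\frac{3+\ell(X_i)}4\ge\log(1+\lambda).
\end{equation}
\end{prp}

\begin{proof}
Under $\P_0$ the vector $Y$ is standard normal, so $\E_0F_\ell(Y)^2\le M_\pi(\lambda)=M$ and $\E_0W_\ell\le1$. Markov's inequality and the union bound give the first claim.

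Fix $S$ and define the tilted prior $\tilde\pi(S')=\pi(S')(1+\lambda)^{|S\cap S'|}/Q(S)$. For $i\in S$, let $a_i=\tilde\pi\{S':i\in S'\}$. These numbers are not all zero, because $Q(S)\ge M>1$. Let $w_i=a_i/\sum_ja_j$.

Condition on $X_S=(X_i)_{i\in S}$, and suppose that $\ell$ satisfies \eqref{good}. The coordinates $X_{S^c}$ are still independent standard normal. Define $g(y)=\E[F_\ell(Y_S,y)\mid X_S]$ for $y\in\R^{S^c}$. By Jensen's inequality in $Y_S$,
\[
MW_\ell(X)\ge\E\bigl[g(Y_{S^c})^2\mid X\bigr].
\]
By Jensen's inequality for $\tilde\pi$, then \eqref{good} and Lemma \ref{lem:M}(i),
\begin{align*}
\E[g(Y_{S^c})\mid X_S]&=\sum_{S'}\pi(S')\prod_{i\in S\cap S'}\frac{3+\ell(X_i)}4
=Q(S)\sum_{S'}\tilde\pi(S')\prod_{i\in S\cap S'}\frac{3+\ell(X_i)}{4(1+\lambda)}\\
&\ge Q(S)\exp\Bigl(\sum_{i\in S}a_i\log\frac{3+\ell(X_i)}{4(1+\lambda)}\Bigr)\ge M.
\end{align*}
Lemma \ref{lem:rhc}(a), applied to the coordinates outside $S$, now gives $\E[1/W_\ell\mid X_S]\le1/M$. By Markov's inequality, $\P\{W_\ell\le\sqrt{JM}\mid X_S\}\le\sqrt{J/M}$.
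\end{proof}

\subsection{Scores for weak correlations}

When $\lambda$ is small, three scores suffice. Two of them detect a common shift of the coordinates in $S$, and the third detects a small spread around zero.

\begin{prp}\label{prp:weak}
For any $\rho\in(0,1)$ and $0<\theta\le1/20$,
\[
\bar R_*\le2\sqrt{\frac3{M(e^{\theta^2}-1)}}+\frac{28\,\theta(1-\rho)}{\sqrt\rho}.
\]
\end{prp}

\begin{proof}
Take $1+\lambda=e^{\theta^2}$ and
\[
\ell_\pm(x)=e^{\pm\theta x-\theta^2/2},\qquad\ell_0(x)=\sqrt{1+\theta}\,e^{-\theta x^2/2}.
\]
These are scores, since $\E\ell_\pm(U)^2=e^{\theta^2}$ and $\E\ell_0(U)^2=(1+\theta)/\sqrt{1+2\theta}\le e^{\theta^2}$. By concavity, $\log((3+\ell)/4)\ge\frac14\log\ell$. So \eqref{good} holds as soon as $\sum_iw_i\log\ell(X_i)\ge4\theta^2$.

Let $\bar X=\sum_iw_iX_i$. One of $\ell_\pm$ satisfies this condition if $|\bar X|\ge4.5\,\theta$. The score $\ell_0$ satisfies it if $\sum_iw_iX_i^2\le1/2$, because $\frac12\log(1+\theta)-\theta/4\ge\theta(1-\theta)/4\ge4\theta^2$. Therefore
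\[
B\subset\{|\bar X|<4.5\,\theta\}\cap\Bigl\{\sum_iw_iX_i^2>1/2\Bigr\}.
\]
By \eqref{general}, $v=\Var(\bar X)\ge\rho$, so $\P\{|\bar X|<4.5\,\theta\}\le4\theta/\sqrt\rho$. If $\rho\le1/2$, this is already at most $28\theta(1-\rho)/\sqrt\rho$.

If $\rho>1/2$, write $X_i=c_i\bar X+\xi_i$, where the vector $\xi$ is independent of $\bar X$. Then $|c_i|\le v^{-1/2}\le\sqrt2$, and
\[
\sum_iw_i\E\xi_i^2\le\sum_iw_i\E(X_i-\bar X)^2=1-v\le1-\rho.
\]
On $B$, the triangle inequality gives $\sum_iw_i\xi_i^2\ge(\sqrt{1/2}-4.5\sqrt2\,\theta)^2>1/7$. By independence and Markov's inequality, $\P(B)\le(4\theta/\sqrt\rho)\cdot7(1-\rho)$. Now apply Proposition \ref{prp:master} with $J=3$.
\end{proof}

\subsection{Scores for strong correlations}

When $\rho$ is near $1$, the coordinates in $S$ cluster around an unknown value. We use one score for each possible location, on the same scale $\Phi(X_i)$ as the goodness-of-fit test of \cite{ABL12}. The number of locations is of order $\lambda$, which accounts for the factor $1+\lambda$ in \eqref{root}.

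\begin{prp}\label{prp:strong}
For any $\rho\in(0,1)$ and $\lambda\ge\max(1,\lambda_*)$,
\[
\bar R_*\le45\sqrt{\frac{\lambda_*}\lambda}+\sqrt2\exp\Bigl(-\frac1{2\cdot10^6\lambda^2(1-\rho)}\Bigr).
\]
\end{prp}

\begin{proof}
Let $m=\lceil484\lambda\rceil\le485\lambda$. For $j=0,\dots,m$, define
\[
\psi_j(x)=e^{-|m\Phi(x)-j|},\qquad\ell_j(x)=1+22\lambda\bigl(\psi_j(x)-\E\psi_j(U)\bigr).
\]
Since $\Phi(U)$ is uniform, $\E\psi_j(U)\le2/m$ and $\E\psi_j(U)^2\le1/m$. Hence $\ell_j\ge22\lambda\psi_j>0$ and $\Var\ell_j(U)\le\lambda$, so each $\ell_j$ is a score. Also $(3+\ell_j)/4\ge e(1+\lambda)\psi_j$, because $5.5\lambda\ge2e\lambda\ge e(1+\lambda)$. Thus $\ell_j$ satisfies \eqref{good} whenever
\begin{equation}\label{close}
\sum_{i\in S}w_i\,|m\Phi(X_i)-j|\le1.
\end{equation}

Fix $i_0\in S$ and put $D=\sum_iw_i|X_i-X_{i_0}|$. If $j$ is the integer nearest to $m\Phi(X_{i_0})$, the left-hand side of \eqref{close} is at most $1/2+\phi(0)mD$. So $B\subset\{D>1/m\}$. Each $X_i-X_{i_0}$ is centered normal with variance at most $2(1-\rho)$. By convexity,
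\[
\E\exp\Bigl(\frac{D^2}{8(1-\rho)}\Bigr)\le\sum_iw_i\,\E\exp\Bigl(\frac{(X_i-X_{i_0})^2}{8(1-\rho)}\Bigr)\le\sqrt2.
\]
Hence $\P(B)\le\sqrt2\exp(-1/(8m^2(1-\rho)))$, and $8m^2\le2\cdot10^6\lambda^2$. Finally, $J=m+1\le486\lambda$, so Lemma \ref{lem:M}(iii) gives $2\sqrt{J/M(\lambda)}\le45\sqrt{\lambda_*/\lambda}$.
\end{proof}

\subsection{A general upper bound}

Together, the two families of scores cover all classes and all values of $\rho$.

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ such that, for any class $\cC$, if $\gamma=\Lambda(\rho)/\lambda_*\ge2$, then
\[
R_*\le\bar R_*\le C\sqrt{\frac{\log\gamma}\gamma}.
\]
\end{theorem}

\begin{proof}
Since $\bar R_*\le1$, we may assume that $\gamma$ exceeds a large universal constant.

Suppose first that $\lambda_*\log_2\gamma\le1/400$. Apply Proposition \ref{prp:weak} with $\theta^2=\log(1+\lambda_*)\log_2\gamma$. Lemma \ref{lem:M}(ii) gives $M(e^{\theta^2}-1)\ge\gamma$. Moreover,
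\[
\frac{\theta^2(1-\rho)^2}\rho\le\frac{\lambda_*\log_2\gamma}{\Lambda(\rho)}=\frac{\log_2\gamma}\gamma.
\]
Hence $\bar R_*\le2\sqrt{3/\gamma}+28\sqrt{(\log_2\gamma)/\gamma}$.

Suppose now that $\lambda_*\log_2\gamma>1/400$, and take
\[
\lambda=\frac1{1000\sqrt{(1-\rho)\log\gamma}}\ge\frac{\gamma\lambda_*}{1000\sqrt{\log\gamma}}.
\]
For large $\gamma$ this is at least $\max(1,\lambda_*)$. Proposition \ref{prp:strong} gives
\[
\bar R_*\le45\sqrt{1000}\,\gamma^{-1/2}\log^{1/4}\gamma+\sqrt{2/\gamma}.\qedhere
\]
\end{proof}

The statistician does not need to know $\rho$. The alternative \eqref{general} shrinks as $\rho$ grows, so a test built for one value works for all larger values. This gives the following statement.

\begin{quote}
\emph{For every class and every $\delta\in(0,1)$, a single test has risk at most $\delta$ for all $\rho$ with $\Lambda(\rho)\ge C\delta^{-2}\log(2/\delta)\,\lambda_*$.}
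\end{quote}

The rates in the two theorems are already attained by disjoint sets.

\begin{prp}\label{prp:tails}
There is a universal $c>0$ such that the following hold when $\gamma=\Lambda(\rho)/\lambda_*$ is kept fixed.

\textup{(i)} If $\gamma\ge2$ and $\cC$ is a single set of size $k\to\infty$, then $\liminf R_*\ge c\,\gamma^{-1/2}\log^{1/2}\gamma$.

\textup{(ii)} If $\gamma\le1/2$ and $\cC$ consists of $N\to\infty$ disjoint pairs, then $\limsup R_*\le1-c\,\gamma^{1/2}\log^{1/4}(1/\gamma)$.
\end{prp}

The proof is given in the Appendix.

The bound \eqref{old} concerns the Bayes risk under the uniform prior, which need not be least favorable. That risk can be characterized as well, by restricting the priors that enter $\lambda_*$.

\begin{cor}\label{cor:bayes}
Fix a prior $\pi_0$ and $\delta\in(0,1)$. Let $\Pi$ be the set of priors $\pi\le\pi_0/\delta$, and let $\gamma=\Lambda(\rho)/\max_{\pi\in\Pi}\lambda_\pi$. Then
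\[
\begin{aligned}
R_{\pi_0}&\ge\delta\bigl(1-3\gamma^{1/2}\log^{1/4}(1/\gamma)\bigr)&&\text{if }\gamma\le1/2,\\
R_{\pi_0}&\le\delta+C\gamma^{-1/2}\log^{1/2}\gamma&&\text{if }\gamma\ge2.
\end{aligned}
\]
\end{cor}

\begin{proof}
For $\pi\in\Pi$ we have $R_{\pi_0}\ge\delta R_\pi$, so the first bound follows from Theorem \ref{thm:lower}.

For the second, define $M$ and $\lambda_*$ using only priors in $\Pi$. Parts (ii) and (iii) of Lemma \ref{lem:M} are unchanged. Since $\Pi$ is convex, the argument for part (i) gives $\sum_S\pi'(S)Q(S)\ge M$ for every $\pi'\in\Pi$. Hence the set $\{S:Q(S)<M\}$ has $\pi_0$-mass less than $\delta$, since otherwise $\pi_0$ conditioned on it would belong to $\Pi$. For every other $S$, the proofs of Proposition \ref{prp:master} and Theorem \ref{thm:upper} apply as written.
\end{proof}

\subsection{The optimal constant for vanishing correlations}

Smoothing with Gaussian noise instead of resampling gives a sharp constant. We begin with the detection-of-means problem, where the argument is simplest. For a nonempty compact set $T\subset\R^n$, let $R_T(\mu)$ be the minimax risk for testing $\cN(0,\bI)$ against $\{\cN(\mu t,\bI):t\in T\}$. Put
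\[
\cE_T(s)=\min_\pi\E e^{s\langle t,t'\rangle},
\]
where $t,t'$ are independent with law $\pi$, and $\pi$ ranges over the probability measures on $T$.

\begin{theorem}\label{thm:means}
For every such $T$, every $\mu>0$ and every $\eps\in(0,1)$,
\[
\frac1{2\,\cE_T(\mu^2)}\le R_T(\mu)\le2\,\cE_T\Bigl(\frac{(1-\eps)\mu^2}2\Bigr)^{-\eps}.
\]
\end{theorem}

\begin{proof}
The lower bound is classical. If $L$ is the likelihood ratio for a prior attaining $\cE_T(\mu^2)$, then $\E_0L^2=\cE_T(\mu^2)$. By the Cauchy--Schwarz and H\"older inequalities,
\[
R_T(\mu)\ge\E_0\min(1,L)\ge\tfrac12\bigl(\E_0\sqrt L\bigr)^2\ge\frac1{2\,\E_0L^2}.
\]

For the upper bound, set $r^2=(1-\eps)/2$ and $q=\eps/(1-\eps)$, so that $r^2=1/(2+2q)$. Let $\theta=r\mu$, and let $\pi$ attain $\cE=\cE_T(\theta^2)$. With $G$ standard normal in $\R^n$ and independent of $X$, put $Y=rX+\sqrt{1-r^2}\,G$ and
\begin{equation}\label{gausstest}
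F(y)=\int e^{\theta\langle t',y\rangle-\theta^2|t'|^2/2}\,\pi(dt'),\qquad W(X)=\frac1\cE\,\E[F(Y)^2\mid X].
\end{equation}
Reject when $W>\cE^\eps$. Since $\E_0W=1$, the type I error is at most $\cE^{-\eps}$.

If $X\sim\cN(\mu t,\bI)$, then $Y\sim\cN(\theta t,\bI)$. The argument for Lemma \ref{lem:M}(i) gives
\[
\E F(Y)=\int e^{\theta^2\langle t,t'\rangle}\pi(dt')\ge\cE.
\]
By Lemma \ref{lem:rhc}(b), $\E W^{-q}\le\cE^{-q}$. Therefore $\P\{W\le\cE^\eps\}\le\cE^{-q(1-\eps)}=\cE^{-\eps}$.
\end{proof}

\begin{Remark}
For $T$ in the unit sphere, \cite{APV} define
\[
\kappa(T)=\inf_\pi\sup_{p\ge1}\bigl(\E|\langle t,t'\rangle|^p/p!\bigr)^{1/p}.
\]
They show that the detection radius is at least of order $\kappa(T)^{-1/2}$, and that this order is correct for regular $T$. All moments of $\langle t,t'\rangle$ are nonnegative, so $\E e^{s|\langle t,t'\rangle|}\le2\E e^{s\langle t,t'\rangle}$, and hence $s\kappa(T)\le2\cE_T(s)$. Theorem \ref{thm:means} with $\eps=1/2$ gives $R_T(\mu)\le2\sqrt{8/(\mu^2\kappa(T))}$. Thus the radius has order $\kappa(T)^{-1/2}$ for every closed $T$.
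\end{Remark}

We return to correlations, and write $\cE(s)=\min_\pi\E e^{sZ}$. The next result is a direct converse to \eqref{old}.

\begin{theorem}\label{thm:two}
For any class $\cC$, any $\rho\in(0,1)$, any $a>0$ and any $\eps\in(0,1)$,
\[
R_*\le\P\{|U|\le a\}+3\,\cE\Bigl(\frac{(1-\eps)\rho a^2}{2(1+\rho/4)^2}\Bigr)^{-\eps}.
\]
\end{theorem}

\begin{proof}
Let $r$ and $q$ be as in the previous proof, and let $\theta=r\sqrt\rho\,a/(1+\rho/4)$. Define $W$ by \eqref{gausstest}, where $T$ is the set of indicator vectors of members of $\cC$ and $\cE=\cE(\theta^2)$. Reject when $\max(W(X),W(-X))>\cE^\eps$. The type I error is at most $2\cE^{-\eps}$.

Under $\P_S$, condition on $U=u\ge a$ in \eqref{berman}. The pairs $(X_i,Y_i)$ are then independent and bivariate normal. Their correlation is $r$ for $i\notin S$, and $r\sqrt{(1-\rho)/(1-r^2\rho)}\le r$ for $i\in S$. For $i\in S$ we have $Y_i\sim\cN(r\sqrt\rho\,u,1-r^2\rho)$, so
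\[
\log\E[e^{\theta Y_i-\theta^2/2}\mid U=u]=\theta r\sqrt\rho\,u-\theta^2r^2\rho/2\ge\theta^2(1+\rho/4)-\theta^2\rho/4=\theta^2.
\]
By Lemma \ref{lem:M}(i), $\E[F(Y)\mid U=u]\ge\cE$. As before, Lemma \ref{lem:rhc}(b) shows that $W(X)\le\cE^\eps$ with conditional probability at most $\cE^{-\eps}$. For $u\le-a$, the same argument applies to $W(-X)$.
\end{proof}

Say that a sequence of classes has a \emph{sharp overlap threshold} $s_n$ if $\cE(cs_n)\to1$ for every $c<1$ and $\cE(cs_n)\to\infty$ for every $c>1$.

\begin{cor}\label{cor:window}
Suppose that the classes have a sharp overlap threshold $s_n\to0$, and that $\rho/s_n\to c\in(0,\infty)$. Then
\[
\P\{U^2\le1/c\}\le\liminf R_*\le\limsup R_*\le\P\{U^2\le2/c\}.
\]
\end{cor}

\begin{proof}
If $a^2<1/c$, then $\nu_a\sim\rho a^2$ and $\cE(\nu_a)\to1$. Apply \eqref{old} with the minimizing prior, as Lemma \ref{lem:second} allows. If $a^2>2/c$, apply Theorem \ref{thm:two} with $\eps$ small.
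\end{proof}

One might hope that the overlap threshold determines the limit of the risk exactly. It does not, and the window above cannot be narrowed at either end.

\begin{prp}\label{prp:ends}
There are two sequences of classes, each with a sharp overlap threshold $s_n\to0$, such that whenever $\rho/s_n\to c\in(0,\infty)$, the risk $R_*$ tends to $\P\{U^2\le2/c\}$ for the first and to $\P\{U^2\le1/c\}$ for the second.
\end{prp}

This is also proved in the Appendix. We may summarize as follows.

\begin{quote}
\emph{For vanishing correlations, the overlap bound with the best prior is tight within a factor of $2$ in $\rho$, and no smaller factor works for all classes.}
\end{quote}

\appendix
\section{Proofs of Propositions \ref{prp:tails} and \ref{prp:ends}}

\begin{proof}[Proof of Proposition \ref{prp:tails}]
(i) Here $\lambda_*=2^{1/(k-1)}-1$, so $k\rho\to\gamma\log2$. After a rotation, the alternative has independent coordinates on $S$. One has variance $1+(k-1)\rho$, which tends to $v=1+\gamma\log2$, and the other $k-1$ have variance $1-\rho$. Since $k\rho^2\to0$, the joint law of the latter tends to the null law in total variation. So $R_*$ tends to the integral of the minimum of the $\cN(0,1)$ and $\cN(0,v)$ densities. On $[-\sqrt{\log v},\sqrt{\log v}]$, both densities are at least $\phi(0)/(2\sqrt v)$. This gives (i).

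(ii) By \eqref{disjoint}, $\lambda_*\sim2N$, so $\sqrt{1-\rho}\sim1/(2\gamma N)$. Denote the pairs of observations by $(X_j,X_j')$. The likelihood ratio for the uniform prior is $L=N^{-1}\sum_jK_\rho(X_j,X_j')$. By symmetry the likelihood ratio test is minimax, and $1-R_*=\frac12\E_0|L-1|$.

Let $a^2=\log(1/\gamma)$ and
\[
\Sigma=\sum_{j=1}^N\zeta_j,\qquad\zeta_j=\frac1N\bigl(K_\rho(X_j,X_j')-1\bigr)\one\{|X_j|\le a\}.
\]
Since $\E_0[K_\rho(X_j,X_j')\mid X_j]=1$, the variable $\Sigma$ is a conditional expectation of $L-1$. Hence $\E_0|L-1|\ge\E_0|\Sigma|$. The $\zeta_j$ are independent and centered under $\P_0$, and
\[
s^2:=\E_0\Sigma^2=\frac1N\int_{-a}^a\bigl(K_{\rho^2}(u,u)-1\bigr)\phi(u)\,du\longrightarrow2\phi(0)a\gamma.
\]
From $K_\rho(u,v)\le e^{u^2/2}/\sqrt{1-\rho^2}$ we get $\zeta_j^2\le2\gamma+o(1)$. Therefore $\E_0\Sigma^4\le3s^4+(2\gamma+o(1))s^2\le Cs^4$ for large $N$. By H\"older's inequality, $\E_0|\Sigma|\ge s^3/(\E_0\Sigma^4)^{1/2}\ge s/\sqrt C$. This gives (ii).
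\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:ends}]
\emph{The upper end.} Take $N\to\infty$ disjoint sets of size $k$, with $\log N=o(k)$. Then $\cE(s)=1+(e^{sk}-1)/N$, so $s_n=(\log N)/k$ is a sharp overlap threshold.

Fix $u$ and $\eta>0$ with $cu^2/2<1-\eta$. Given $U=u$, the likelihood ratio for the uniform prior is $L=N^{-1}\sum_SL_S$, where $L_S=\prod_{i\in S}K_{\sqrt\rho}(u,X_i)$. Under $\P_S$ given $U=u$, the logarithm of each factor equals $\frac12(X_i^2-U_i^2-\log(1-\rho))$. It has mean $\rho u^2/2+O(\rho^2)$ and variance $O(\rho)$. By Chebyshev's inequality, $L_S\le N^{1-\eta}$ with probability tending to $1$.

Hence $L'=N^{-1}\sum_SL_S\one\{L_S\le N^{1-\eta}\}$ satisfies $\E_0L'\to1$. The $L_S$ are independent under $\P_0$, so $\Var_0(L')\le N^{-\eta}$. It follows that $\E_0|L-1|\to0$, that is, the Bayes risk given $U=u$ tends to $1$. Revealing $U$ can only lower the Bayes risk, so Fatou's lemma gives $\liminf R_*\ge\P\{U^2<2/c\}$. Corollary \ref{cor:window} gives the reverse inequality.

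\emph{The lower end.} Split the coordinates into $m^3$ groups, each made of $m^4$ blocks of size $k_0$, where $m\to\infty$ and $\log m=o(k_0)$. A member of $\cC$ is a union of blocks, one from each group. The uniform prior is optimal, and
\[
\cE(s)=\bigl(1+(e^{sk_0}-1)/m^4\bigr)^{m^3}.
\]
So $s_n=(\log m)/k_0$ is a sharp overlap threshold.

Fix $\eta\in(0,1)$ and let $\theta^2=(1+\eta)\log m$. For each block $A$, put $\xi_A=k_0^{-1/2}\sum_{i\in A}X_i$. Reject when
\[
\Sigma:=\sum_Ae^{-\theta^2/2}\cosh(\theta\xi_A)>m^7+m^{4+3\eta/4}.
\]
Under $\P_0$, the sum $\Sigma$ has mean $m^7$ and variance at most $m^{8+\eta}$. So the type I error tends to $0$.

Under the alternative, condition on $U=u$ with $cu^2>1+\eta$. The $\xi_A$ are independent. On the $m^3$ contaminated blocks they have law $\cN(\sqrt{\rho k_0}\,u,1-\rho)$, and $\sqrt{\rho k_0}\,|u|\ge\theta$ for large $m$. Since $|\xi_A|$ is stochastically increasing in the absolute value of its mean, we may assume that this mean is $\theta$. Each contaminated term then has mean at least $\frac12e^{\theta^2(1-\rho/2)}=m^{1+\eta-o(1)}$ and second moment at most $e^{3\theta^2}=m^{3+3\eta}$.

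Thus $\Sigma$ has mean at least $m^7+m^{4+\eta-o(1)}$ and variance at most $2m^{8+\eta}$. By Chebyshev's inequality, the test rejects with probability tending to $1$. Hence $\limsup R_*\le\P\{U^2\le(1+\eta)/c\}$. Let $\eta\to0$ and use Corollary \ref{cor:window} for the reverse inequality.
\end{proof}

\end{document}
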